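\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\Cy}{\mathcal Z}
\newcommand{\Ci}{\mathcal C_\infty}
\newcommand{\HH}{\mathbf H}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{$L_\infty$ models of mapping spaces with infinite source}
\author{Claude}
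\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a nilpotent space, not assumed rational or of finite type. Let $X$ be a CW-complex whose integral homology is uniquely divisible in high degrees, for instance any finite dimensional complex. We give explicit $L_\infty$ models of all components of $\map(X,Y)$ and $\map^*(X,Y)$, made of linear maps or forms with bounded denominators. No weaker condition on the homology groups of $X$ suffices. The models also compute the integral higher homotopy groups of $\map(X,Y)$, up to an exponent which depends only on $Y$, the degree and $\dim X$. For $X$ and $Y$ of finite type we determine exactly when the natural map to the realization of the usual convolution algebra is a rationalization.
\end{abstract}

\section{Introduction}

Throughout the paper $Y$ is a connected nilpotent space and $X$ is a CW-complex. Given $f\colon X\to Y$, we write $\map_f(X,Y)$ for its component in the space of free maps and, if $f$ is pointed, $\map^*_f(X,Y)$ for its component in the space of pointed maps. For $X$ finite and $Y$ of finite type, the rational homotopy type of these spaces has been known since the work of Haefliger \cite{Ha}. Buijs, F\'elix and Murillo \cite{BFM} expressed it, for nilpotent $X$, in terms of a cocommutative differential graded coalgebra (CDGC) model $C$ of $X$ and an $L_\infty$ model $L$ of $Y$. The complex $\Hom(C,L)$ is an $L_\infty$ algebra with higher brackets
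$$[f_1,\dots,f_k]=\ell_k\circ(f_1\otimes\cdots\otimes f_k)\circ\Delta^{(k-1)},$$
and $f$ gives a Maurer-Cartan element $\phi$, hence twisted brackets
$$\ell_k^\phi(f_1,\dots,f_k)=\sum_{j\ge0}\frac1{j!}[\phi^{\wedge j},f_1,\dots,f_k].$$
The \emph{non-negative part} $\cHom(C,L)$ consists of the elements of positive degree and the $\ell_1^\phi$-cycles of degree zero. By \cite[Theorems 1.1 and 1.2]{BFM} it is a model of $\map_f(X,Y)$, and the reduced coalgebra $\overline C$ gives a model of $\map^*_f(X,Y)$.

\medskip

Related results were found independently by Berglund \cite{Be}, who allows any connected source, and by Lazarev \cite{La}. The remaining hypotheses have since been removed: Roca i Lucio \cite{Ro} treats maps into the realization of any curved absolute $L_\infty$ algebra, and Campos and Fuentes \cite{CF} give a convolution model of $\map(X,\Q_\infty Y)$ for arbitrary spaces. In all these results, as in the proof of \cite[Theorem 1.3]{BFM}, the target is rationalized first. This is harmless when $X$ is finite \cite{HMR}, but not in general. If $X$ is a countably infinite wedge of circles and $Y=K(\Q/\Z,3)$, then $Y_\Q$ is a point, whereas $\pi_2\map_f(X,Y)=(\Q/\Z)^\N$ is not a torsion group. So even for one-dimensional $X$, a rational model of $Y$ does not determine the rational homotopy type of $\map_f(X,Y)$.

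\medskip

Here we model the mapping space itself. The missing datum is a lattice. A \emph{lattice} in a graded rational vector space $V$ is the subgroup $V_\Z$ generated by a homogeneous basis. A linear map $V\to V'$ is \emph{bounded} if, in each degree, some positive multiple of it sends $V_\Z$ into $V'_\Z$. The bounded maps form a graded vector space $\Hom_b(V,V')$.

We show in Theorem \ref{existence} that every nilpotent $Y$ has a \emph{lattice model}. This is an $L_\infty$ algebra $L$ with bounded brackets, whose lattice is a sum of free presentations of the lower central quotients of the homotopy groups of $Y$. We use this model in the statements below. Every nilpotent $X$ likewise has a \emph{lattice coalgebra model} $C$, and $\Hom_b(C,L)$ is a subalgebra of $\Hom(C,L)$. For arbitrary $X$ there is an $L_\infty$ algebra $A_b(X;L)$ of bounded polynomial forms with values in $L$. We prove:

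\begin{theorem}\label{main}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $H_q(X;\Z)$ is uniquely divisible for all large $q$;
\item[(b)] $\pi_q(Y)$ is uniquely divisible for all large $q$.
\end{enumerate}
If $X$ is nilpotent, each $f$ is represented by a Maurer-Cartan element $\phi$ such that $(\cHom_b(C,L),\{\ell^\phi_k\})$ and $(\cHom_b(\overline C,L),\{\ell^\phi_k\})$ are $L_\infty$ models of $\map_f(X,Y)$ and $\map^*_f(X,Y)$ respectively. For arbitrary $X$ the same holds with $A_b(X;L)$, respectively its subalgebra of forms vanishing at the base point, in place of the convolution algebra.
\end{theorem}

Condition (a) covers every finite dimensional $X$, with any fundamental group and any number of cells. Condition (b) covers all rational targets and all Postnikov pieces. When $Y$ is of finite type, only the model of the source has to be changed. Let $A_b(X)=A_b(X;\Q)$. This is a commutative differential graded algebra (CDGA) whose cohomology is $H^*(X;\Z)\otimes\Q$, rather than $H^*(X;\Q)$.

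\begin{corollary}\label{fintarget}
Let $Y$ be of finite type and assume (a) or (b). Let $L$ be any finite type $L_\infty$ model of $Y$ and let $A$ be any CDGA quasi-isomorphic to $A_b(X)$. Then the non-negative part of $L\widehat\otimes A$, twisted by a Maurer-Cartan element representing $f$, is an $L_\infty$ model of $\map_f(X,Y)$.
\end{corollary}

For finite $X$ and $A$ the dual of $C$ this is \cite[Theorem 1.1]{BFM}. Theorem \ref{main} says more in that case too, because it applies to infinitely many finite complexes at once. The twisted differential transfers to the simplicial cochains of $X$ with values in $L$. Clearing its denominators gives integral homology groups $H^\Z_k(X,f)$, defined in \S4.

\begin{theorem}\label{uniform}
Given $Y$, $d\ge0$ and $k\ge1$, there is an integer $N\ge1$ with the following property. For every simplicial set $X$ of dimension at most $d$ and every $f\colon X\to Y$, there is a natural homomorphism
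$$\pi_{k+1}\map_f(X,Y)\longrightarrow H_k^\Z(X,f)$$
whose kernel and cokernel are killed by $N$.
\end{theorem}

The torsion of these homotopy groups is itself unbounded as $f$ varies, already for self-maps of an even sphere. See \cite{MW} for related growth phenomena.

\medskip

The lattice model is a complete invariant of $Y$ in the following sense. A map of nilpotent spaces is an \emph{isogeny} if, for each $n$, there is $m\ge1$ such that the kernel on $\pi_n$ is killed by $m$ and the image contains all $m$-th powers. A bounded $L_\infty$ morphism is an \emph{isogeny} if its linear part has a bounded homotopy inverse, with bounded homotopies. Beilinson \cite[\S1.1]{Bei} treated spectra up to isogeny and suggested refining Quillen-Sullivan theory in the same way. For homotopy types we obtain:

\begin{theorem}\label{isogeny}
Taking lattice models gives a bijection between nilpotent spaces up to chains of isogenies and lattice $L_\infty$ algebras (Definition \ref{latticealg}) up to chains of isogenies.
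\end{theorem}

One would like Theorem \ref{main} to hold for every $X$. It does not, and (a) is the weakest possible condition on the homology groups of the source. Note that the models are acyclic whenever $Y$ has finite homotopy groups.

\begin{theorem}\label{sharp}
Let $(H_q)_{q\ge2}$ be abelian groups, infinitely many of which are not uniquely divisible. There are a simply connected $X$ with $H_q(X;\Z)\cong H_q$ for $q\ge2$, and a simply connected $Y$ with finite homotopy groups, such that $\pi_2\map_c(X,Y)$ and $\pi_2\map^*_c(X,Y)$ contain elements of infinite order. Here $c$ is the constant map.
\end{theorem}

For spaces of finite type, the setting of \cite[Theorem 1.3]{BFM}, we can decide the question for each individual map. Here boundedness plays no role, and the model realizes to a component of $\map(X,Y_\Q)$.

\begin{theorem}\label{criterion}
Let $X$ and $Y$ be of finite type. The natural map $\map_f(X,Y)\to\map_f(X,Y_\Q)$ is a rationalization if and only if both of the following hold:
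\begin{enumerate}
\item[(i)] every map which is homotopic to $f$ on each skeleton is homotopic to $f$;
\item[(ii)] for each $k\ge1$, the elements of finite order in $\pi_k\map_f(X,Y)$ form a subgroup of countable index.
\end{enumerate}
In that case the homology of the model is of finite type.
\end{theorem}

Our constructions follow the Postnikov induction of Sullivan \cite{Su}, and rely on the Maurer-Cartan theory of \cite{Ge,Be} and on the isogeny category as used in \cite{Bei}. Control of denominators is also the idea behind tame homotopy theory \cite{Dw,CP}, applied to function spaces in \cite{ST}. There, primes are inverted in the homotopy groups of the target, whereas here the target is left unchanged. Integral and $p$-adic models of other kinds are given in \cite{Ek,Ro2}.

\section{$L_\infty$ algebras with lattices}

From now on spaces are simplicial sets. We write $C_*(X)$ for the normalized rational chains, with lattice $C_*(X;\Z)$, and $\Omega_n$ for the polynomial forms on $\Delta^n$. A $p$-form has degree $-p$. An $L_\infty$ structure on $L$ is a codifferential on $\Ci(L)=(\Lambda sL,\delta)$. We pass freely between $L$ and $sL$, and regard Maurer-Cartan elements as elements of degree zero with values in $sL$.

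Graded spaces with a lattice are always non-negatively graded. Tensor products, and $\Lambda V$ for positively graded $V$, carry the lattice spanned by monomials. A \emph{lattice complex} is a complex with a lattice and a bounded differential. A \emph{lattice CDGC} is a CDGC with $C_0=\Q$ and a lattice for which the differential and the diagonal are bounded.

The quotient of the category of abelian groups by the groups of finite exponent is an abelian category $\mathcal Ab_\Q$, with morphisms $\Hom(A,B)\otimes\Q$ \cite[\S1.1]{Bei}. Free groups are projective in it, and tensoring with a free group is exact. A lattice complex is thus a complex of projectives in $\mathcal Ab_\Q$, and we denote its homology there by $\HH_*$. A bounded chain map is a \emph{bounded equivalence} if it is an isomorphism on $\HH_*$. Equivalently, it has a bounded homotopy inverse, with bounded homotopies. Hence bounded equivalences are stable under tensor products, and $\Hom_b(-,V)$ takes them to quasi-isomorphisms.

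The functor $A\mapsto A^\N\otimes\Q$ is exact and kills only the groups of finite exponent. So a bounded chain map is a bounded equivalence exactly when it induces a quasi-isomorphism on the complexes $V_\Z^\N\otimes\Q$.

\begin{definition}\label{latticealg}
A \emph{lattice $L_\infty$ algebra} is an $L_\infty$ algebra $L$ with a decomposition $sL=\bigoplus_{i\ge1}M_i$ into spaces with lattices, such that:
\begin{enumerate}
\item[(1)] $M_{i,\Z}$ is a complex $F'_i\hookrightarrow F_i$ of free abelian groups in degrees $n_i+1$ and $n_i$, where $1\le n_1\le n_2\le\cdots$ tends to infinity;
\item[(2)] the $M_i$-component of $\delta$ is the sum of the differential of $M_i$ and a bounded map $\kappa_i\colon\Lambda^+(M_1\oplus\cdots\oplus M_{i-1})\to M_i$.
\end{enumerate}
We put $\Pi_i=F_i/F_i'$ and denote by $L^{(i)}$ the quotient with $sL^{(i)}=M_1\oplus\cdots\oplus M_i$.
\end{definition}

Each $L^{(i)}$ is a central extension of $L^{(i-1)}$, and its brackets have arity at most $n_i+2$. Therefore it is nilpotent. The equation $\delta^2=0$ says that each $\kappa_i$ is a cycle of degree $-1$ in $\Hom_b(\Ci(L^{(i-1)}),M_i)$.

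\begin{definition}
Let $V$ be a lattice complex. An element of degree $k$ of $A_b(X;V)$ is a simplicial map $\omega\colon X\to(V\otimes\Omega_\bullet)_k$ such that, for each $n$, there is a finitely generated subgroup $F\subset\Omega_n$ with $\omega(X_n)\subset V_\Z\otimes F$. We call $\omega$ a \emph{bounded form}.
\end{definition}

We write $D$ for the differentials of $A_b(X;V)$ and of the $\Hom$ complexes. Bounded forms pull back along all simplicial maps, and bounded multilinear operations extend to them.

\begin{lemma}\label{derham}
(i) Bounded forms on a subcomplex of $X$ extend to bounded forms on $X$.

(ii) Integration $\int\colon A_b(X;V)\to\Hom_b(C_*(X),V)$ has a chain section $W$, and there is a homotopy $h$ with $1-W\int=Dh+hD$. These operators are natural in $X$ and $V$.
\end{lemma}

The integral of a $p$-form is taken with the Koszul sign $(-1)^{p(p+1)/2}$.

\begin{proof}
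A fixed linear map sends finitely generated subgroups to finitely generated subgroups. For (i), choose linear sections of the restrictions $\Omega_n\to A_{PL}(\partial\Delta^n)$ and use them to extend over the nondegenerate simplices, by induction on the dimension. The extension is bounded by the first remark. For (ii), take the Whitney forms and the Dupont homotopy \cite{Du}, \cite[\S3]{Ge}. They are simplicial linear operators defined on each $\Delta^n$, so they preserve boundedness too.
\end{proof}

As $M_i$ occupies only two degrees, it follows that
\begin{equation}\label{coh}
H_jA_b(X;M_i)\cong H^{n_i-j}(X;\Pi_i)\otimes\Q .
\end{equation}

The $L_\infty$ algebras $A_b(X;L)$ and $\Hom_b(C,L)$ are the limits of the towers of nilpotent algebras obtained from the $L^{(i)}$. For such a limit $\g=\lim\g_i$, the \emph{realization} is $\langle\g\rangle=\lim\MC(\g_i\otimes\Omega_\bullet)$. We use the following result.

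\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.3 and \S5]{Be}}]\label{berglund}
Let $\phi\in\MC(\g)$. The component of $\phi$ in the Kan complex $\langle\g\rangle$ is equivalent to the realization of the non-negative part of $(\g,\{\ell_k^\phi\})$. There are natural isomorphisms $H_k(\g,\ell_1^\phi)\cong\pi_{k+1}(\langle\g\rangle,\phi)$ for $k\ge0$, where $H_0$ has the Campbell-Hausdorff product. For $\phi=0$, a cycle $x$ corresponds to $x\otimes\omega$, with $\omega$ the volume form of $\Delta^{k+1}$.
\end{theorem}

A group homomorphism is a \emph{rational isomorphism} if its kernel is torsion and every element of the target has a positive power in the image. For nilpotent groups this means that it becomes an isomorphism after rationalization, which is an exact functor \cite[Chapter I]{HMR}. A map from a connected space $Z$ to a connected space with uniquely divisible homotopy groups is a \emph{rationalization} if it induces rational isomorphisms on all homotopy groups. A non-negatively graded $\g$ is an \emph{$L_\infty$ model} of $Z$ if there is a rationalization $Z\to\langle\g\rangle$. In the nilpotent finite type case this is the notion used in \cite{BFM}, by \cite[Corollary 1.3]{Be}.

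\medskip

We shall compare several simplicial objects $\E(V)$. Their $n$-simplices are
$$A_b(X\times\Delta^n;V),\qquad A_b(X;V)\otimes\Omega_n,\qquad \Hom_b(C,V)\otimes\Omega_n,$$
or the same without the boundedness condition. Each $\E=\E(M_i)$ has two properties: its simplicial operators are quasi-isomorphisms, and the simplicial group $\E_k$ of elements of degree $k$ is contractible. The second property is the extension property of Lemma \ref{derham}(i). Both properties also hold for the object $\E^\Z(M_i)$ with $n$-simplices $\Hom(C_*(X\times\Delta^n;\Z),M_{i,\Z})$.

Write $\Cy_k\E$ for the cycles of degree $k$. The short exact sequences relating cycles, boundaries and homology give
\begin{equation}\label{cycles}
\pi_j\Cy_k\E\cong H_{k+j}(\E),\qquad j\ge0 .
\end{equation}
They also show that $D\colon\E_0\to\Cy_{-1}\E$ is a principal $\Cy_0\E$-fibration onto the identity component.

\begin{lemma}\label{tower}
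The map $\MC\E(L^{(i)})\to\MC\E(L^{(i-1)})$ is the pullback of the fibration $D\colon\E(M_i)_0\to\Cy_{-1}\E(M_i)$ along
$$\alpha\longmapsto-\kappa_i(e^\alpha)=-\sum_{r\ge1}\frac1{r!}\kappa_i(\alpha,\dots,\alpha).$$
Let $\E\to\E'$ be a morphism which is natural in $V$, compatible with brackets, and a quasi-isomorphism for each $V=M_i$. Then it induces weak equivalences $\MC\E(L^{(i)})\to\MC\E'(L^{(i)})$ for all $i$, and on the limits.
\end{lemma}

\begin{proof}
The $M_i$-component of the Maurer-Cartan equation for $\alpha+\eta$, with $\eta\in\E(M_i)_0$, is $D\eta+\kappa_i(e^\alpha)=0$. This is the first assertion. Thus the $i$-th stage is the homotopy fibre of a map from the previous stage to $\Cy_{-1}\E(M_i)$. The second assertion follows by induction from \eqref{cycles}, and passes to the limits of these towers of fibrations.
\end{proof}

Put $\map_b(X,L)=\MC A_b(X\times\Delta^\bullet;L)$. By the lemma, multiplication of forms gives a natural weak equivalence
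\begin{equation}\label{real}
\langle A_b(X;L)\rangle\stackrel{\simeq}{\longrightarrow}\map_b(X,L).
\end{equation}

\section{Lattice models of nilpotent spaces}

Let $M$ be a positively graded lattice complex whose differential preserves $M_\Z$. Let $K(M)$ be the simplicial abelian group whose $q$-simplices are the cycles of degree zero in $\Hom(C_*(\Delta^q;\Z),M_\Z)$. Thus $K(M_i)$ is a $K(\Pi_i,n_i)$.

A cycle $k$ of degree $-1$ in $\Hom(C_*(B;\Z),M_{i,\Z})$ defines a principal $K(M_i)$-fibration over $B$. Its $q$-simplices are the pairs $(y,u)$, where $y\in B_q$ and $u$ is an integral cochain on $\Delta^q$ with $Du=y^*k$. Its classifying class is $[k]\in H^{n_i+1}(B;\Pi_i)$. The second coordinate is an integral cochain $u$ on the total space with $Du=k$. Here and below we omit pullbacks along projections.

\begin{definition}\label{model}
A lattice $L_\infty$ algebra $L$ is a \emph{lattice model} of $Y$ if $Y\simeq\lim Y_i$, where $Y_0$ is a point and:
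\begin{enumerate}
\item[(1)] $Y_i\to Y_{i-1}$ is the principal $K(M_i)$-fibration defined by a cycle $k_i$, with tautological cochain $u_i$;
\item[(2)] there are forms $\beta_i\in A_b(Y_{i-1};M_i)_0$ such that, setting $\tau_0=0$ and $\tau_i=\tau_{i-1}+Wu_i+\beta_i$, one has
\begin{equation}\label{kinv}
\kappa_i(e^{\tau_{i-1}})+Wk_i+D\beta_i=0 .
\end{equation}
\end{enumerate}
\end{definition}

In other words, the brackets represent the $k$-invariants in the groups $H^{n_i+1}(Y_{i-1};\Pi_i)\otimes\Q$. By \eqref{kinv}, each $\tau_i$ is a Maurer-Cartan element of $A_b(Y_i;L^{(i)})$. We identify $Y$ with $\lim Y_i$. Since $n_i\to\infty$, the $\tau_i$ define a bounded Maurer-Cartan form $\tau$ on $Y$ with values in $L$.

For any bounded Maurer-Cartan form $\alpha$ on a space $Z$, the form $e^\alpha=\sum_r\alpha^r/r!$ is a cycle of $A_b(Z;\Ci(L))$. Indeed, on $p$-simplices only the terms with $r\le p$ occur. So we get a bounded chain map
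$$\chi_\alpha={\textstyle\int}e^\alpha\colon C_*(Z)\longrightarrow\Ci(L).$$
In particular, the form $x\mapsto Wx$ on $K(M)$ gives $\chi_M\colon C_*(K(M))\to\Lambda M$. The next lemma takes the place of the Hirsch lemma.

\begin{lemma}\label{hirsch}
Let $V=V'\oplus M$ be a direct sum of positively graded spaces with lattices, with $M$ as above. Let $\Lambda V$ carry a bounded codifferential for which $M$ is a subcomplex and every bracket of arity at least two with an entry in $M$ vanishes. Let $E\to B$ be a principal $K(M)$-fibration. Let $\alpha\in A_b(E;V)$ be a Maurer-Cartan form lying over a Maurer-Cartan form $\alpha'\in A_b(B;V')$, with
$$\alpha(z\cdot x)=\alpha(z)+Wx\qquad\text{for } z\in E,\ x\in K(M).$$
Suppose that $\chi_M$ is a bounded equivalence. Then $\chi_\alpha$ is a bounded equivalence if and only if $\chi_{\alpha'}$ is.
\end{lemma}

\begin{proof}
Under the shuffle product, $R=C_*(K(M))$ is an algebra with $R_0=\Q$, and $C_*(E)$ is a right $R$-module. By the hypothesis on $M$, the complex $\Lambda V$ is a differential $\Lambda M$-module. We have $e^{\alpha(z\cdot x)}=e^{\alpha(z)}e^{Wx}$, and the shuffles triangulate $\Delta^p\times\Delta^q$. So Fubini's theorem gives $\chi_\alpha(a\cdot b)=\chi_\alpha(a)\chi_M(b)$. In the same way $\chi_M$ is multiplicative.

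Write $\mathcal B(P,R)=\bigoplus_{r\ge0}P\otimes(s\overline R)^{\otimes r}$ for the bar construction of a module $P$. There is a commutative square
$$\begin{array}{ccc}
\mathcal B(C_*(E),R)&\longrightarrow&C_*(B)\\[2pt]
\downarrow&&\downarrow\rlap{$\scriptstyle\chi_{\alpha'}$}\\[2pt]
\mathcal B(\Lambda V,\Lambda M)&\longrightarrow&\Lambda V' .
\end{array}$$
All filtrations used below are finite in each degree.

Filter the top row by the skeleta of $B$. By the Eilenberg-Zilber theorem, its $p$-th quotient is equivalent over $\Z$ to $C_p(B)\otimes\mathcal B(R,R)\to C_p(B)$. Filter the bottom row by the degree in $\Lambda V'$. Its $p$-th quotient is $(\Lambda V')_p\otimes\mathcal B(\Lambda M,\Lambda M)\to(\Lambda V')_p$. The standard contraction of the acyclic bar construction is integral, so both rows are bounded equivalences.

The left arrow factors through $\mathcal B(\Lambda V,R)$. The map $\mathcal B(\Lambda V,R)\to\mathcal B(\Lambda V,\Lambda M)$ is a bounded equivalence, as one sees by filtering by $r$. Let $J$ be the mapping cone of $\chi_\alpha$, which is an $R$-module. We conclude that $\chi_{\alpha'}$ is a bounded equivalence if and only if $\HH_*\mathcal B(J,R)=0$.

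Suppose that $\HH_j(J)=0$ for $j<q$. As $s\overline R$ starts in degree two, $\HH_j(J\otimes(s\overline R)^{\otimes r})=0$ for $j<q+2r$. Hence $\mathcal B(J,R)/J$ has no homology below degree $q+2$, and $\HH_q(J)\cong\HH_q\mathcal B(J,R)$. By induction on $q$, $\HH_*(J)=0$ if and only if $\HH_*\mathcal B(J,R)=0$.
\end{proof}

\begin{proposition}\label{chains}
Given the first $i$ stages of the data in Definition \ref{model}, the map $\chi_{\tau_i}\colon C_*(Y_i)\to\Ci(L^{(i)})$ is a bounded equivalence. If $L$ is a lattice model of $Y$, then $\chi_\tau\colon C_*(Y)\to\Ci(L)$ is a bounded equivalence.
\end{proposition}

\begin{proof}
Call $M$ good if $\chi_M$ is a bounded equivalence. Consider a short exact sequence $0\to M\to M'\to M''\to0$ of positively graded free integral complexes, with $M$ good. Lemma \ref{hirsch}, applied to $K(M')\to K(M'')$, shows that $M'$ is good if and only if $M''$ is.

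Let $F$ be free abelian and let $F[n]$ be $F$ placed in degree $n$. The Pontryagin ring $H_*(K(F,1);\Z)$ is the exterior algebra on $F$. The map $\chi_{F[1]}$ is multiplicative and induces the identity in degree one, so $F[1]$ is good.

The cone $M'$ on $F[n]$ is good. Indeed, $K(M')$ is contractible, and for $r\ge1$ the complex $\Lambda^rM'$ is contracted by $1/r$ times the derivation extending the contraction of $M'$. By induction, the sequences $0\to F[n]\to M'\to F[n+1]\to0$ show that every $F[n]$ is good. The sequence $0\to F_i[n_i]\to M_{i,\Z}\to F_i'[n_i+1]\to0$ then shows that $M_i$ is good.

The first assertion now follows by induction on $i$, applying Lemma \ref{hirsch} to $Y_i\to Y_{i-1}$. The second follows because $\chi_\tau$ and $\chi_{\tau_i}$ agree in degrees less than $n_{i+1}$.
\end{proof}

\begin{theorem}\label{existence}
Every connected nilpotent space $Y$ has a lattice model whose groups $\Pi_i$ are the lower central quotients of the groups $\pi_n(Y)$ under the action of $\pi_1(Y)$. The free presentations of the $\Pi_i$ may be chosen arbitrarily.
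\end{theorem}

\begin{proof}
The Postnikov tower of $Y$ refines to a tower of principal fibrations with fibres $K(\Pi_i,n_i)$ \cite[Chapter II]{HMR}. We allow $\Pi_i=0$. Representing the $k$-invariants by integral cycles $k_i$, we obtain a tower as in Definition \ref{model}(1).

Suppose that $L^{(i-1)}$ and $\tau_{i-1}$ have been constructed. Consider the chain map
$$\Hom_b(\Ci(L^{(i-1)}),M_i)\longrightarrow A_b(Y_{i-1};M_i),\qquad\kappa\longmapsto\kappa(e^{\tau_{i-1}}).$$
Its composite with $\int$ is precomposition with $\chi_{\tau_{i-1}}$. By Proposition \ref{chains} and Lemma \ref{derham} it is a quasi-isomorphism. So there are a cycle $\kappa_i$ and a form $\beta_i$ satisfying \eqref{kinv}. They define $L^{(i)}$ and $\tau_i$.
\end{proof}

If $Y$ is of finite type we take the $F_i$ finitely generated. Then $\mathcal C^\infty(L)$, the dual of $\Ci(L)$, is a Sullivan algebra. By Proposition \ref{chains}, $e^\tau$ defines a quasi-isomorphism $\mathcal C^\infty(L)\to A_{PL}(Y)$.

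\begin{definition}
Let $X$ be connected and nilpotent, with lattice model $L_X$. A \emph{lattice coalgebra model} of $X$ is a lattice CDGC joined to $\Ci(L_X)$ by a chain of CDGC morphisms which are bounded equivalences.
\end{definition}

\section{Models for free and pointed mapping spaces}

Let $L$ be a lattice model of $Y$, and let $X$ be any simplicial set, possibly disconnected. Pulling back $\tau$ along the maps $X\times\Delta^n\to Y$ defines
$$\rho\colon\map(X,Y)\longrightarrow\map_b(X,L).$$
We put $\phi=\rho(f)=f^*\tau$. Theorem \ref{main} will follow from a slightly more general statement.

\begin{theorem}\label{general}
Assume that, for each $j\ge-1$, the group $H^{n_i-j}(X;\Pi_i)$ is uniquely divisible for all large $i$. Then $\rho$ restricts to a rationalization from $\map_f(X,Y)$ to the component of $\phi$.
\end{theorem}

\begin{proof}
The map $\rho\colon P\to Q$ is the limit of a map of towers of fibrations
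$$\rho_i\colon P_i=\map(X,Y_i)\longrightarrow Q_i=\map_b(X,L^{(i)}).$$
We base these spaces at the images of $f$ and $\phi$.

A simplex of $P_i$ is a pair $(g,u)$ with $g\in P_{i-1}$, $u\in\E^\Z(M_i)_0$ and $Du=g^*k_i$. Moreover
$$\rho_i(g,u)=\rho_{i-1}(g)+Wu+g^*\beta_i .$$
Thus $P_i\to P_{i-1}$ and $Q_i\to Q_{i-1}$ are principal fibrations onto unions of components. Their groups are $K_i=\Cy_0\E^\Z(M_i)$ and $K_i'=\Cy_0A_b(X\times\Delta^\bullet;M_i)$, and $\rho_i$ is equivariant for $W\colon K_i\to K_i'$. By \eqref{coh} and \eqref{cycles}, $W$ induces on $\pi_j$, for $j\ge0$, the canonical map
\begin{equation}\label{layer}
H^{n_i-j}(X;\Pi_i)\longrightarrow H^{n_i-j}(X;\Pi_i)\otimes\Q .
\end{equation}
For $j\ge1$ there is an exact sequence of groups
$$\pi_{j+1}P_{i-1}\to\pi_jK_i\to\pi_jP_i\to\pi_jP_{i-1}\to\pi_{j-1}K_i ,$$
in which $\pi_jK_i$ has central image, and likewise for $Q_i$. Hence all these groups are nilpotent. By exactness of rationalization and the five lemma, it follows inductively that each $\pi_j(\rho_i)$ is a rational isomorphism.

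We now pass to the limit. Fix $k\ge1$, and choose $i_0$ such that \eqref{layer} is bijective for $-1\le j\le k+2$ and all $i>i_0$. For such $i$, consider
$$P_i\longrightarrow P_{i-1}\times_{Q_{i-1}}Q_i$$
as a map of fibrations over $P_{i-1}$. Over a vertex $g$, the fibre of the source is nonempty if and only if $[g^*k_i]$ vanishes in $H^{n_i+1}(X;\Pi_i)$. By \eqref{kinv}, the fibre of the target is nonempty if and only if this class vanishes after tensoring with $\Q$. The two conditions are equivalent, and when they hold the map of fibres is a translate of $W\colon K_i\to K'_i$. So the displayed map has $(k+1)$-connected homotopy fibres.

Let $\Phi_i$ and $\Phi=\operatorname{holim}\Phi_i$ be the homotopy fibres of $\rho_i$ and $\rho$ over the base points. By base change, $\Phi_i\to\Phi_{i-1}$ has $(k+1)$-connected homotopy fibres for $i>i_0$. The Milnor sequence \cite[IX.3.1]{BK} then gives $\pi_j\Phi\cong\pi_j\Phi_{i_0}$ for $0\le j\le k$.

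The group $\pi_k\Phi_{i_0}$ is an extension of $\ker\pi_k(\rho_{i_0})$ by $\operatorname{coker}\pi_{k+1}(\rho_{i_0})$, so it is torsion. Hence $\ker\pi_k(\rho)$, a quotient of $\pi_k\Phi$, is torsion. Finally, let $x\in\pi_kQ$. For some $r\ge1$, the image of $x^r$ in $\pi_kQ_{i_0}$ comes from $\pi_kP_{i_0}$. The boundary of $x^r$ is therefore trivial in $\pi_{k-1}\Phi_{i_0}\cong\pi_{k-1}\Phi$, and $x^r$ comes from $\pi_kP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under (a), the hypothesis of Theorem \ref{general} follows from the universal coefficient theorem. Under (b) it holds because the lower central quotients $\Pi_i$ are rational vector spaces for large $i$. The assertion about $A_b(X;L)$ now follows from \eqref{real} and Theorem \ref{berglund}.

Let $X$ be nilpotent. Replace it by the limit of the tower of its lattice model $L_X$, with Maurer-Cartan form $\tau_X$. The map
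$$\Hom_b(\Ci(L_X),V)\longrightarrow A_b(X;V),\qquad\lambda\longmapsto\lambda(e^{\tau_X}),$$
is a quasi-isomorphism, by Proposition \ref{chains} and Lemma \ref{derham}. It is compatible with brackets because $\Delta e^{\tau_X}=e^{\tau_X}\otimes e^{\tau_X}$. So Lemma \ref{tower} gives a weak equivalence
\begin{equation}\label{conv}
\langle\Hom_b(\Ci(L_X),L)\rangle\stackrel{\simeq}{\longrightarrow}\map_b(X,L).
\end{equation}
By the same lemma, $\Ci(L_X)$ may be replaced by any lattice coalgebra model $C$. Take for $\phi$ a vertex of the component corresponding to $f^*\tau$, and apply Theorem \ref{berglund}.

In the pointed case we use everywhere the cochains and forms which vanish on $\{*\}\times\Delta^n$, and $\overline C$ instead of $C$. The pullbacks of $\tau_i,\beta_i,k_i,u_i$ along pointed maps are of this kind, since all their components have positive degree as forms or cochains. Lemmas \ref{derham} and \ref{tower} hold for these subcomplexes, and the proofs are unchanged, with reduced cohomology.
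\end{proof}

\begin{remark}\label{unbounded}
Suppose that $H^q(X;\Pi_i)\otimes\Q\to H^q(X;\Pi_i\otimes\Q)$ is bijective for all $q$ and $i$. This happens if $X$ is of finite type or $Y$ is rational. Then Lemma \ref{tower} shows that the boundedness condition may be dropped, so that $\map_b(X,L)\simeq\map(X,\langle L\rangle)$. Since $\tau\colon Y\to\langle L\rangle$ is a rationalization, $\rho$ becomes the natural map to $\map(X,Y_\Q)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{fintarget}]
For the finite type lattice model we have $A_b(X;L)=L\widehat\otimes A_b(X)$, where the tensor product is completed with respect to the degree in $L$. For any finite type model $L$ and any $A$, the realization $\langle L\widehat\otimes A\rangle$ is the simplicial set of CDGA morphisms $\mathcal C^\infty(L)\to A\otimes\Omega_\bullet$. Its homotopy type is invariant under quasi-isomorphisms of $A$ and of the Sullivan algebra $\mathcal C^\infty(L)$ \cite{BG}. Now apply Theorems \ref{main} and \ref{berglund}.
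\end{proof}

\begin{example}
Let $n\ge4$ be even, let $Y=S^n$, and let $X$ be the $n$-dimensional Moore space $M(\Z/p^\infty,n-1)$. It is rationally contractible, so $\map(X,Y_\Q)\simeq S^n_\Q$. On the other hand, maps $f\colon X\to Y$ are classified by their degree $a\in H^n(X;\Z)=\Z_p$, and we may take $A=\Q\oplus\Q_p$, with $\Q_p$ in cohomological degree $n$.

Let $L$ have basis $x$ and $y=[x,x]$, with $|x|=n-1$. Then $\phi=x\otimes a$. The model is $\Q x\oplus\Q y\oplus(y\otimes\Q_p)$, with $\ell_1^\phi(x)=\pm y\otimes a$. Therefore
$$\map_f(X,S^n)\simeq_\Q\begin{cases}S^n\times K(\Q_p,n-1)&\text{if }a=0,\\ S^{2n-1}\times K(\Q_p/\Q a,n-1)&\text{if }a\ne0.\end{cases}$$
\end{example}

\medskip

We next define the groups in Theorem \ref{uniform}. On $A_b(X;L)$ write $\ell_1^\phi=D+t$. The operator $t$ strictly raises the filtration by the subspaces $\bigoplus_{j\ge i}M_j$, and $h$ preserves it. By the perturbation lemma \cite{HK}, this complex is naturally equivalent to $\Hom_b(C_*(X),L)$ with the differential
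$$D_f=D+\sum_{j\ge0}{\textstyle\int}\,t\,(-ht)^j\,W .$$

Fix $d$ and $k$, and put $T_j(X)=\Hom(C_*(X;\Z),L_\Z)_j$. There is an integer $m\ge1$ such that $mD_f$ is integral on $T_k(X)$ and $T_{k+1}(X)$, for all $f$ and all $X$ of dimension at most $d$. Indeed, by naturality it suffices to consider simplices $\Delta^q$ with $q\le d$. Take one copy of $\Delta^q$ for each pair consisting of a map $\Delta^q\to Y$ and an element of $T_j(\Delta^q)$. On the disjoint union, $D_f$ sends the tautological cochain to a bounded one, and this provides $m$. We fix such an $m$ and define
$$H^\Z_k(X,f)=\ker\bigl(D_f|_{T_k(X)}\bigr)\big/\,mD_f\bigl(T_{k+1}(X)\bigr).$$
This functor takes disjoint unions to products. Since $X$ is finite dimensional, $H_k^\Z(X,f)\otimes\Q=H_k(\Hom_b(C_*(X),L),D_f)$.

\begin{proof}[Proof of Theorem \ref{uniform}]
For every space $X$ over $Y$, of any dimension, \eqref{real} and Theorem \ref{berglund} give a natural homomorphism
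$$\rho_*\colon\pi_{k+1}\map_f(X,Y)\longrightarrow H_k(\Hom_b(C_*(X),L),D_f).$$
We first make a multiple of it integral, using universal examples.

Let $U=\map(\Delta^{k+1}/\partial\Delta^{k+1},Y)$, regarded as a space over $Y$ by evaluation at the base point. The maps $a\colon X\to U$ over $Y$ are the $(k+1)$-simplices of $\map(X,Y)$ whose faces are all degenerate at $f$. Choose a bounded cycle $z$ on $U$ representing $\rho_*[\mathrm{id}_U]$. Then $\rho_*[a]=[a^*z]$ for every $a$.

The relation $[a_0]-[a_1]+[a_2]=0$ holds exactly when $\map(X,Y)$ has a $(k+2)$-simplex with faces $(a_0,a_1,a_2,f,\dots,f)$. These simplices are represented in the same way by a space $U'$ over $Y$. On $U'$ we have $a_0^*z-a_1^*z+a_2^*z=D_fw$ for some bounded $w$.

Choose $m'\ge1$ such that $m'z$ and $(m'/m)w$ are integral on the simplices of dimension at most $d$. For $\dim X\le d$, the formula $\theta[a]=[m'a^*z]$ then defines a natural homomorphism
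$$\theta\colon\pi_{k+1}\map_f(X,Y)\longrightarrow H^\Z_k(X,f).$$
Rationally it is $m'\rho_*$, so its kernel and cokernel are torsion by Theorem \ref{general}.

If no integer $N$ killed all of them, there would be a sequence of pairs $(X_s,f_s)$ whose kernels, or whose cokernels, contain elements of unbounded order. For the disjoint union of the $X_s$, the kernel and the cokernel of $\theta$ are the products of those of the $X_s$. One of them would not be torsion, a contradiction.
\end{proof}

For Theorem \ref{isogeny} we need a realization lemma. By \emph{rescaling} $L$ we mean replacing each $M_{i,\Z}$ by some $\frac1{m_i}M_{i,\Z}$. This does not change which maps or forms are bounded.

\begin{lemma}\label{realize}
Let $L$ be a lattice $L_\infty$ algebra and $\alpha\in\MC A_b(X;L)$. After rescaling, $L$ is a lattice model of a nilpotent space $Z$, with form $\tau$, and there is a map $g\colon X\to Z$ such that $g^*\tau$ and $\alpha$ lie in the same component of $\map_b(X,L)$.
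\end{lemma}

\begin{proof}
Let $\alpha_i$ be the image of $\alpha$ in $A_b(X;L^{(i)})$. Suppose that we have constructed $Z_{i-1}$, $\tau_{i-1}$, a map $g\colon X\to Z_{i-1}$ and a $1$-simplex from $\alpha_{i-1}$ to $g^*\tau_{i-1}$. Put $k_i=-\int\kappa_i(e^{\tau_{i-1}})$. Lemma \ref{derham} gives $\beta_i$ satisfying \eqref{kinv}.

By Lemma \ref{tower}, the $1$-simplex lifts to one from $\alpha_i$ to some $g^*\tau_{i-1}+\eta$. The Maurer-Cartan equation gives $D(\eta-g^*\beta_i)=Wg^*k_i$. So $u=\int(\eta-g^*\beta_i)$ satisfies $Du=g^*k_i$. Rescale $M_i$ so that the bounded cochains $k_i$ and $u$ are integral. Then $k_i$ defines $Z_i$, and $u$ defines a lift of $g$.

The pullback of $\tau_i$ along this lift differs from $g^*\tau_{i-1}+\eta$ by $Wu+g^*\beta_i-\eta$. This is a cycle with zero integral, hence a boundary $D\xi$. Adding $D(t_1\xi)$ to the lifted $1$-simplex, where $t_1$ is the coordinate on $\Delta^1$, completes the inductive step. Put $Z=\lim Z_i$.
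\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
Regard $\N$ as a discrete space. A map $Y\to Y'$ is an isogeny if and only if $Y^\N\to Y'^{\,\N}$ induces rational isomorphisms on homotopy groups. By Theorem \ref{general},
$$\rho\colon Y^\N\longrightarrow\map_b(\N,L)=\langle L_\Z^\N\otimes\Q\rangle$$
is a rationalization.

A bounded $L_\infty$ morphism $L\to L'$ is a Maurer-Cartan element $\gamma$ of $\Hom_b(\Ci(L),L')$. It acts on bounded Maurer-Cartan forms by $\gamma_*\alpha=\gamma(e^\alpha)$. By the last assertion of Theorem \ref{berglund}, the map $\gamma_*\colon\map_b(\N,L)\to\map_b(\N,L')$ is given on homotopy groups by the linear part of $\gamma$. So it is a weak equivalence if and only if $\gamma$ is an isogeny.

Let $L,L'$ be lattice models of $Y,Y'$, and let $g\colon Y\to Y'$ be an isogeny. By \eqref{conv} there is a bounded morphism $\gamma$ such that $\gamma_*\tau$ and $g^*\tau'$ are joined by a $1$-simplex of $\map_b(Y,L')$. This gives a homotopy $\gamma_*\rho\simeq\rho' g^\N$, so $\gamma$ is an isogeny. Hence the correspondence is well defined. It is surjective by Lemma \ref{realize} with $X$ empty.

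For injectivity, let $\gamma\colon L\to L'$ be an isogeny between lattice models of $Y$ and $Y'$. Apply Lemma \ref{realize} to the form $(\gamma_*\tau,\tau')$ on $Y\sqcup Y'$. We get maps $Y\to Z\leftarrow Y'$. Their $\N$-th powers commute, up to homotopy, with rationalizations of $Y^\N$, $Z^\N$ and $Y'^{\,\N}$ having the common target $\map_b(\N,L')$. So both maps are isogenies.
\end{proof}

\section{Mapping spaces with infinite dimensional source}

It is classical that rationally trivial infinite complexes can support classes of infinite order, as in $\widetilde K(\mathbb RP^\infty)\cong\Z_2$ \cite{At}. To obtain this with prescribed homology we use Adams maps. For each prime power $m$ there is an even $d>0$ such that, for all large $q$, some map of Moore spaces $M(\Z/m,q+d)\to M(\Z/m,q)$ is an isomorphism in complex $K$-theory. See \cite[\S12]{Ad} and, for the general case, \cite[Theorem 9]{HS}.

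\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\pi_2\map^*_c(X,Y)=[\Sigma^2X,Y]$ is a direct summand of $\pi_2\map_c(X,Y)$, it suffices to treat pointed maps. Let $X'=\bigvee_qM(H_q,q)$.

Suppose first that there are degrees $q_1<q_2<\cdots$ and integers $m_r\ge1$ such that $\widetilde H^{q_r}(X';\Z/m_r)$ has an element of order greater than $r$. Take $X=X'$ and $Y=\prod_rK(\Z/m_r,q_r+2)$. Then $[\Sigma^2X,Y]=\prod_r\widetilde H^{q_r}(X';\Z/m_r)$ is not torsion.

Otherwise, one integer $N$ kills $H^q(X';\Z/m)$ for all $m$ and all large $q$. This group is the character group of $H_q(X';\Z/m)$. Hence, for large $q$ and all $m$, the integer $N$ kills $H_q/mH_q$ and the $m$-torsion of $H_q$. So the torsion subgroup of $H_q$ is killed by $N$, and the quotient by it is uniquely divisible. A torsion subgroup of finite exponent is a direct summand and a direct sum of cyclic groups. By the hypothesis, there are then a prime power $e>1$ and an infinite set $S$ such that $\Z/e$ is a direct summand of $H_q$ for every $q\in S$.

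Given $r$, choose large $q_1<\cdots<q_r$ in $S$, all congruent modulo a common multiple of the periods $d$ for $e,e^2,\dots,e^r$. We construct simply connected finite complexes $Z_j$ with $K$-equivalences $M(\Z/e^j,q_j)\to Z_j$, starting from $Z_1=M(\Z/e,q_1)$. Composing with an iterate of the Adams map gives a $K$-equivalence $M(\Z/e^j,q_{j+1})\to Z_j$. Let $Z_{j+1}$ be the homotopy pushout of
$$Z_j\longleftarrow M(\Z/e^j,q_{j+1})\longrightarrow M(\Z/e^{j+1},q_{j+1}),$$
where the right map is injective in homology. Then $M(\Z/e^{j+1},q_{j+1})\to Z_{j+1}$ is a $K$-equivalence, and $Z_{j+1}/Z_j\simeq M(\Z/e,q_{j+1})$. As $q_{j+1}-q_j\ge2$, the complex $X_r=Z_r$ has reduced homology $\Z/e$ in degrees $q_1,\dots,q_r$ and zero elsewhere. Moreover $\widetilde K^*(X_r)\cong\Z/e^r$.

Use disjoint sets of degrees for different $r$. Let $X$ be the wedge of all the $X_r$ and of the Moore spaces of the remaining summands of the $H_q$. Let $Y=\Sigma^2\bigvee_rX_r$. Its reduced homology groups are finite, hence so are its homotopy groups. If an integer $n$ kills the collapse map $\Sigma^2X\to Y$, then it kills the identity of each $\Sigma^2X_r$, and therefore $\widetilde K^*(X_r)$. So $e^r$ divides $n$ for all $r$, and $n=0$.
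\end{proof}

\begin{remark}
If the $H_q$ are finite, then $X$ and $Y$ are of finite type and rationally contractible. So \cite[Theorem 1.3]{BFM} has to be read with a rational target, as it is in its proof.
\end{remark}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Remark \ref{unbounded} the map in question is $\rho$, and we keep the notation of the proof of Theorem \ref{general}. Fix $k\ge1$. The first half of that proof, which does not use its hypothesis, shows that $G_i=\pi_kP_i$ is a finitely generated nilpotent group with rationalization $\pi_kQ_i=(G_i)_\Q$. For dimension reasons the towers $\{(G_i)_\Q\}$ are Mittag-Leffler, so $\pi_kQ$ is the group $V=\lim(G_i)_\Q$.

By \cite[IX.3.1]{BK} there is an exact sequence
\begin{equation}\label{milnor}
1\to{\lim}^1\pi_{k+1}P_i\to\pi_kP\to\lim G_i\to1,
\end{equation}
and $\lim^1\pi_1P_i$ is the set of homotopy classes which agree with $f$ on each skeleton. A tower of countable groups has trivial $\lim^1$ if and only if it is Mittag-Leffler \cite[Theorem 2]{MM}. Thus (i) says that $\{\pi_1P_i\}$ is Mittag-Leffler. Let $G_i'$ be the image of $\lim G_j$ in $G_i$. Countable limits and products of discrete groups carry their usual completely metrizable topology.

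\smallskip

Assume that $\rho$ is a rationalization. Let $V_i$ be the image of $V$ in $(G_i)_\Q$. It equals $(G'_i)_\Q$ by the assumption, and it is also the image of $(G_j)_\Q$ for large $j$. So $G_i'$ has finite index in $\im(G_j\to G_i)$ for large $j$, and $\{G_i\}$ is Mittag-Leffler. For $k=1$ this gives (i).

Next, $V$ is the union over $r\ge1$ of the closed sets
$$\{v\in V: v_i^r\text{ lies in the image of }G_i\text{ for all }i\}.$$
By Baire's theorem, one of them contains a whole fibre of some projection $V\to V_i$. Let $j\ge i$ and take logarithms. The logarithm of the image of $G_j$ in $(G_j)_\Q$ then contains a translate of the rational vector space $\ker(\log V_j\to\log V_i)$. But it lies in a finitely generated additive group \cite[Chapter 6]{Se}, so this kernel is zero. Hence $V\cong V_i$ is finite dimensional, which proves the last assertion of the theorem. In particular $V$ is countable and torsion free. The kernel of $\pi_kP\to V$ is thus exactly the set of elements of finite order, and (ii) follows.

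\smallskip

Conversely, assume (i) and (ii). We first show that $\{G_i\}$ is Mittag-Leffler also for $k\ge2$. Write these groups additively, and let $p$ denote the maps of the tower. The group $\lim^1G_i$ is the cokernel of the endomorphism $\partial$ of $\Gamma=\prod G_i$ given by $(\partial y)_i=y_i-p(y_{i+1})$. By \eqref{milnor} and (ii) in degree $k-1$, it is countable modulo torsion.

Fix $i$, let $U=\prod_{j>i}G_j$, and let $B$ be the closure of $\partial U$. As $U$ has countable index in $\Gamma$, the group $\Gamma/B$ is countable modulo torsion too. So $\Gamma$ is a countable union of cosets of the closed subgroups $\{x:rx\in B\}$, $r\ge1$. By Baire's theorem one of these subgroups is open. Hence $rG_j\subset B$ for some $r\ge1$ and some $j>i$.

Let $x\in G_j$ and $l>j$. There is $y\in U$ such that $\partial y$ and $rx$ have the same coordinates of index less than $l$. Map the coordinates $i,\dots,l-1$ to $G_i$ and add them. Since $y_i=0$, we obtain $r\,p^{j-i}(x)=-p^{l-i}(y_l)$. Thus
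$$r\im(G_j\to G_i)\subset\im(G_l\to G_i)\qquad\text{for all }l>j.$$
The left side has finite index in $\im(G_j\to G_i)$, so the images stabilize.

All the towers are now Mittag-Leffler. Therefore, for every $k\ge1$, we have $\pi_kP=\lim G'_i$ and $V=\lim(G_i')_\Q$. By (ii), $\pi_kP$ is a countable union of translates of the closed sets $\{x:x^r=1\}$. By Baire's theorem its torsion subgroup is open, so it contains the kernel of some surjection $\pi_kP\to G'_i$. For $j\ge i$ the surjections $G_j'\to G'_i$ then have torsion kernel. Hence $V=(G'_i)_\Q$, and $\pi_kP\to V$ is a rational isomorphism.
\end{proof}

\end{document}
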